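# String Constraints with the ReplaceAll Function: Tight Space Bounds and Variable Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen, Hague, Lin and Wu showed that straight-line string constraints with the replaceAll function are decidable in EXPSPACE when every pattern is a regular expression. We strengthen both the bound and the scope of this theorem.

First, a formula of size $n$ can be decided in space $n^{O(d+1)}$, where the *copy depth* $d$ depends only on its dependency graph. The exponent is optimal up to a constant factor for every concatenation-free dependency graph. A class of such graphs therefore has a PSPACE satisfiability problem exactly when its copy depth is bounded.

Second, patterns may be string variables. We give a syntactic condition under which satisfiability remains decidable, and a narrower one under which it remains in EXPSPACE. Both hold for every formula of the original fragment. Matching undecidability results determine the boundary for several classes, including formulas with a single variable pattern.

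## 1 Introduction

Symbolic execution of a string-manipulating program produces a sequence of assignments together with regular assertions. Sanitisers and template engines contribute assignments $x=\mathsf{replaceAll}(y,p,z)$, with *subject* $y$, *pattern* $p$ and *replacement* $z$. The main theorem of Chen et al. [1] places satisfiability of such constraints in EXPSPACE, provided that the patterns are regular expressions. Later work [2] added functional transducers and reversal, and proved EXPSPACE-completeness.

Two questions remain. The first is when exponential space is really needed. For general regular expressions, [1] obtains PSPACE only if subjects are not nested at all. The second is whether patterns must be known in advance. Unrestricted variable patterns are undecidable [1], but programs often compute their patterns.

**Example 1.1.** Suppose that a placeholder is built from an unknown name, filled in, and the page is then sanitised:
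$$p=\texttt{<}\circ name\circ\texttt{>}\ \wedge\ x_1=\mathsf{replaceAll}(page,p,value)\ \wedge\ x_2=\mathsf{replaceAll}(x_1,e,c)\ \wedge\ x_2\in P .$$
Here $P$ describes an attack. This formula is outside the fragments of [1, 2], and inside the EXPSPACE fragment below.

**Contribution.**

- For regular-expression patterns, space $n^{O(d+1)}$ suffices, and every concatenation-free dependency graph of copy depth $d\ge2$ needs more than $o(n^d)$ (Theorem 4.1). In particular, any bounded nesting of calls is in PSPACE.
- With variable patterns, *admissible* formulas are decidable and *direct* formulas are EXPSPACE-complete (Theorem 4.5).
- Admissibility is the exact boundary for formulas with one variable pattern, for read-once formulas, and for formulas in which no result of a variable-pattern call reaches the subject or pattern of another (Corollary 4.7). We do not obtain the exact boundary for all formulas.

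**Organisation.** Sections 2 and 3 fix notation and the language. Section 4 states the results and Section 5 outlines the method. Sections 6 and 7 give the decision procedures, and Section 8 proves undecidability. Section 9 discusses related work.

## 2 Preliminaries

**Words.** The alphabet $\Sigma$ is part of the input, $\diamond$ is a letter outside it, and $\Sigma_\diamond=\Sigma\cup\{\diamond\}$. We write $k[z]$ for the word $k$ with every $\diamond$ replaced by $z$. The *root* $\rho(p)$ of $p\neq\varepsilon$ is the shortest nonempty word $u$ such that $p$ is a prefix of $u^\omega$. It is primitive. The Fine–Wilf theorem [10] says that a word with periods $i,j$ and length at least $i+j$ has period $\gcd(i,j)$.

**Summaries.** A *summary* of *width* $b$ is a morphism $h$ from words onto a monoid whose elements are $b$-bit strings. It comes with procedures for computing $h(\varepsilon)$, the images of letters, and products. Its *cost* is the space that these procedures use. Boolean transition matrices give a summary of width $s^2$ that recognises the language of an $s$-state NFA.

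If $t$ is a value of a summary $h$ on $\Sigma^*$, then $h_t$ denotes its extension with $\diamond\mapsto t$. Thus $h(k[z])=h_{h(z)}(k)$. Our algorithms guess values of summaries by multiplying images of guessed letters, so guessed values always lie in the monoid.

**Computational Complexity.** We use Savitch's theorem and the space hierarchy theorem [11]. The latter gives, for each integer $d\geq 1$, a language decidable in space $O(n^d)$ but not in space $o(n^d)$.

## 3 The Core Constraint Language

### 3.1 Semantics of the replaceAll Function

We use the leftmost and longest semantics of [1]. If $\varepsilon\notin\mathcal L(e)$, then $\mathsf{replaceAll}(y,e,z)$ replaces the longest match at the leftmost possible position and continues after it. If $\varepsilon\in\mathcal L(e)$, it replaces the longest matching prefix. It then stops if no letter remains, and otherwise copies one letter and continues. A string $p$ used as a pattern denotes the language $\{p\}$.

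**Definition 3.1.** Let $k=g_0\diamond g_1\cdots\diamond g_l$ with all $g_i\in\Sigma^*$. We say that $k$ *fits* $p\in\Sigma^+$ if $p$ does not occur in $g_l$, and for each $i<l$ it occurs in $g_ip$ only as a suffix. We say that $k$ fits $\varepsilon$ if $k\in\diamond(\Sigma\diamond)^*$.

Induction on the number of matches gives
$$x=\mathsf{replaceAll}(y,p,z)\iff\exists k\ \big(k\text{ fits }p\ \wedge\ y=k[p]\ \wedge\ x=k[z]\big).\tag{1}$$
We call $k$ the *skeleton* of the call.

### 3.2 Straight-Line String Constraints

A formula of $\mathsf{SL}[\mathsf{replaceAll}]$ consists of regular constraints $x\in e$ and a sequence of assignments $x=y\circ y'$ or $x=\mathsf{replaceAll}(y,p,z)$. Each variable is assigned at most once, and before it is used. Unassigned variables are *sources*.

A pattern is a regular expression or a variable, and a replacement is a constant or a variable. Subjects and operands of $\circ$ are variables. This loses nothing, since a constant can be replaced by a fresh source constrained to equal it. Throughout, $n$ is the size of the formula.

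The *shape* of a formula is what remains after forgetting its regular constraints, its regular-expression patterns and its constant replacements. It is essentially the dependency graph of [1]. The formulas with a given shape are its *instances*.

An occurrence of a variable on a right-hand side is a *data occurrence* unless it is a pattern. A variable *flows into* $x$ if it is $x$, or if it has a data occurrence in the assignment of a variable that flows into $x$.

## 4 The Satisfiability Problem

### 4.1 Regular-Expression Patterns

A variable is *binary* if it is defined by a concatenation or by a call with a variable replacement. Consider sequences $x_0,\dots,x_r$ in which $x_0$ is binary and each $x_{j-1}$ has a chosen data occurrence in the assignment of $x_j$. The *copy depth* is the largest number of subject occurrences along such a sequence, or $0$ if there is no binary variable. It is at most the $\mathsf l$-length of [1], which counts subject edges on arbitrary paths.

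**Theorem 4.1.** *Suppose that all patterns are regular expressions.*

1. *Satisfiability of formulas of copy depth $d$ is decidable in space $n^{O(d+1)}$, uniformly in $d$.*
2. *For every concatenation-free shape of copy depth $d\ge2$, satisfiability of its instances is not decidable in space $o(n^d)$. This holds over a fixed alphabet.*

Since intersection of regular expressions is PSPACE-hard, we obtain an unconditional dichotomy.

**Corollary 4.2.** *For a nonempty class of concatenation-free shapes with regular-expression patterns, satisfiability is PSPACE-complete if the copy depth is bounded, and is not in PSPACE otherwise.*

### 4.2 Variable Patterns

A *search* is a call whose pattern is a variable. A variable is *searched* if it flows into the subject of a search. An occurrence is *exposed* if it is the subject of a search, or a data occurrence in the assignment of a searched variable. So the searched variables are exactly those with an exposed occurrence.

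**Definition 4.3.** A formula is *linear* if no variable has two exposed occurrences and no occurrence as a replacement is exposed.

Given a linear formula, introduce a skeleton variable $k$ for each search, and read each assignment as follows.

| Assignment | $x$ not searched | $x$ searched |
|---|---|---|
| $x=y\circ y'$ | generate $x$ from $y,y'$ | generate $(y,y')$ from $x$ |
| $x=\mathsf{replaceAll}(y,e,z)$ | generate $x$ from $y,z$ | generate $y$ from $x$ |
| search $x=\mathsf{replaceAll}(y,p,z)$ | generate $x=k[z]$ from $k,z$, and $y=k[p]$ from $k,p$ | generate $k$ from $x$, and $y=k[p]$ from $k,p$ |

In the last column $z$ is a constant, by linearity. The rules there that start from $x$ choose any preimage, under $\circ$, $\mathsf{replaceAll}(\cdot,e,z)$ and $k\mapsto k[z]$ respectively. We call them *inverse rules*.

By linearity, every variable is generated by at most one rule. The variables that no rule generates are *free*. The *generation graph* $H$ has an edge from each input of a rule to each of its outputs. Every vertex counts as its own ancestor.

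**Definition 4.4.** A linear formula is *admissible* if its searches can be numbered $1,\dots,r$ so that, for all $i\le j$, the skeleton $k_i$ and the pattern $p_j$ have no common ancestor in $H$.

It is *direct* if, in addition, no result of a search is searched, and every searched variable that is not the subject of a search occurs only once on right-hand sides.

Formulas without searches are direct. More generally, suppose that the subjects of the searches are distinct sources. Suppose also that the dependencies stay acyclic when each of these subjects is declared to depend on its pattern. Then the formula is direct: number the searches in reverse topological order of their patterns. Patterns and replacements may be computed and shared in any way compatible with this condition.

**Theorem 4.5.**

1. *Satisfiability of direct formulas is EXPSPACE-complete. It is in PSPACE if the number of assignments is bounded and the subjects of searches are sources.*
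2. *Satisfiability of admissible formulas is decidable, in time a tower of exponentials of polynomial height. It is not elementary.*

A *filter* is a composition of maps $w\mapsto cw$, $w\mapsto wc$ and $w\mapsto\mathsf{replaceAll}(w,e,c)$, with $c$ constant. A *filtered instance* of a shape is an instance in which each occurrence of a variable on a right-hand side may first pass through a filter, written out with auxiliary variables.

**Theorem 4.6.** *If a shape is not linear, or its generation graph has a cycle, then satisfiability of its filtered instances is undecidable.*

Call a shape *flat* if no result of a search flows into the subject or pattern of a search. Every shape with one search is flat. Call a shape *read-once* if each variable occurs at most once on right-hand sides.

**Corollary 4.7.** *For a flat or read-once shape, the following are equivalent: its filtered instances have decidable satisfiability; it is linear and $H$ is acyclic; it is admissible.*

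We record one property of $H$. Call the edges $p\to y$ from the pattern to the subject of a search *pattern edges*. A path without pattern edges first moves through skeletons and ever earlier searched variables, and then through ever later unsearched variables. Hence every cycle contains a pattern edge $p_i\to y_i$, and then $k_i$ is an ancestor of $p_i$. So $H$ is acyclic for admissible formulas.

## 5 Outline of Decision Procedures

As in [1, 2], we push regular information from results back to arguments and guess the effect of each replacement. We propagate summaries instead of automata, which lets us use two compression results.

The first concerns leftmost and longest matching. Its usual transducer has exponentially many states, but the behaviour of a word on all these states has a description of polynomial size. The second concerns searches. The patterns fitted by some word of a given regular language are recognised by a monoid only polynomially larger than a DFA for that language.

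For general admissible formulas we use a small-model argument. A long pattern can conflict with a short skeleton only through its root, and we shorten the skeletons one at a time.

## 6 Decision Procedure: The Regular-Expression Case

### 6.1 A Single Use of replaceAll

Let $(Q,\delta,q_0,F)$ be an NFA for $e$ with $s$ states and no $\varepsilon$-transitions. We describe a *scanner* for $e$. Its input is a word $w=a_1\cdots a_l$ and two sets $S,R\subseteq Q$. Put
$$R_l=R,\qquad R_{i-1}=\{q:\delta(q,a_i)\cap(F\cup R_i)\neq\emptyset\},\qquad S_0=S.$$
Position $i$ is *open* if $\varepsilon\notin\mathcal L(e)$ or $S_i=\emptyset$. For $i=0,\dots,l-1$, with $a=a_{i+1}$, apply the first rule that is applicable:

- **(continue)** If $S_i\cap R_i\ne\emptyset$, output nothing and put $S_{i+1}=\delta(S_i,a)$.
- **(start)** If $i$ is open and $q_0\in R_i$, output $\diamond$ and put $S_{i+1}=\delta(q_0,a)$.
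- **(copy)** Output $a$, preceded by $\diamond$ if $\varepsilon\in\mathcal L(e)$ and $S_i=\emptyset$. Put $S_{i+1}=\emptyset$.

Take $S=R=\emptyset$. Then $R_i$ is the set of states from which some nonempty prefix of the remaining input is accepted. So a match continues exactly while it can be extended. Append a final $\diamond$ if $\varepsilon\in\mathcal L(e)$ and $S_l=\emptyset$. The output is then $\mathsf{replaceAll}(w,e,\diamond)$. By guessing the sets $R_i$, the scanner becomes a one-way nondeterministic transducer with states $(S_i,R_i)$.

**Lemma 6.1.** *Let $h$ be a summary on $\Sigma_\diamond^*$ of width $b$. There is a summary $\mu$ on $\Sigma^*$ of width $O(s^2(s+b))$ such that $h(\mathsf{replaceAll}(w,e,\diamond))$ can be computed from $\mu(w)$. The cost of $\mu$ and of this computation exceeds the cost of $h$ by a polynomial in $n$ and $b$.*

*Proof.* Define $\beta_w(S,R)=(S_l,R_0,h(\text{output}))$. The component $R_0$ does not depend on $S$. Hence $\beta_{uv}(S,R)$ is obtained from three evaluations: find the set that $v$ passes to the left, run $u$, and run $v$. We show that $\beta_w$ has a short description.

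Let $R_i^0$ be the sets obtained for $R=\emptyset$. By induction,
$$R_i=R_i^0\cup\{q:\delta(q,a_{i+1}\cdots a_l)\cap R\ne\emptyset\}.\tag{2}$$

*The case $R=\emptyset$.* Let $j_q$ be the length of the longest nonempty prefix of $w$ accepted from $q$, or $0$ if there is none. For $S\neq\emptyset$, the scanner silently continues up to position $j=\max_{q\in S}j_q$. If $j=l$, it ends in $\delta(S,w)$. Otherwise it starts or copies at $j$, with $S_j\neq\emptyset$, and the rest of the run depends only on $j$. Including $S=\emptyset$, this gives at most $s+1$ *base runs*.

*General $R$.* If $\delta(S,w)\cap R\ne\emptyset$, the scanner silently continues throughout and ends in $\delta(S,w)$. Suppose not. A *trial* of the run for $(S,\emptyset)$ is an open position $i<l$ at which that run does not continue. We claim that the run for $(S,R)$ follows it until the first trial $i$ with
$$\delta(q_0,a_{i+1}\cdots a_l)\cap R\neq\emptyset,$$
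or to the end if there is no such trial. Indeed, until then each rule preserves the condition $\delta(S_i,a_{i+1}\cdots a_l)\cap R=\emptyset$. By (2), both runs therefore choose the same rules. At that trial the run for $(S,R)$ starts a match and continues it to the end.

This trial is the earliest of the positions $i_q$ with $q\in R$, where $i_q$ is the first trial with $q\in\delta(q_0,a_{i_q+1}\cdots a_l)$, if there is one. So each base run gives at most $s+1$ outcomes $(S_l,h(\text{output}))$.

It follows that $\beta_w$ can be evaluated from a table containing:

- the relation $\delta(\cdot,w)$ and the set $R_0^0$;
- the relative order of the $j_q$, and which of them equal $l$;
- for each base run, which $i_q$ exist, their relative order, and the outcomes.

The table has $O(s^2(s+b))$ bits. Let $\mu(w)$ be the lexicographically least table that evaluates to $\beta_w$. To multiply $\mu(u)$ by $\mu(v)$, enumerate tables and compare each with $\beta_{uv}$ on all pairs $(S,R)$. Images of letters and of $\varepsilon$ are found in the same way. Finally, $\beta_w(\emptyset,\emptyset)$ determines $h(\mathsf{replaceAll}(w,e,\diamond))$. ∎

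### 6.2 The General Case

*Proof of Theorem 4.1(1).* Call a variable *plain* if no binary variable flows into it. A plain variable is obtained from a source by a chain of calls with constant replacements.

The algorithm attaches summaries to variables and guesses one value for each attached pair of a variable and a summary. First, for each constraint $x\in e$, attach a summary for $e$ to $x$ and check that its value is accepting. Then visit the non-plain variables $x$ from last to first. For each $h$ attached to $x$, do the following.

- If $x=y\circ y'$, attach $h$ to $y$ and $y'$. Check that their values multiply to the value at $x$.
- If $x=\mathsf{replaceAll}(y,e,z)$, attach $h$ to $z$ and let $t$ be its value there. For constant $z$, compute $t=h(z)$. Attach to $y$ the summary that Lemma 6.1 gives for $e$ and $h_t$. Check that its value yields the value of $h$ at $x$.

Finally, check that the sources can be chosen so that all plain variables have their guessed values. To do so, guess each source letter by letter and feed it through the scanners, depth first. Keep a running product for every attached summary. At the end of the input, finish the scanners in the order of the assignments. This needs only the scanner states, a stack of depth at most $n$, and the running products.

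A solution supplies guesses that pass all checks. Conversely, suppose that the checks pass. By induction along the assignments, every variable has its guessed values, so all regular constraints hold.

A summary changes only when it passes from a non-plain variable to its subject. It is therefore identified by a regular constraint and a list of at most $d+1$ calls. There are $n^{O(d+1)}$ such summaries. Each call in the list multiplies the width by $O(n^3)$ and adds a polynomial in the width to the cost. The total space is $n^{O(d+1)}$, and Savitch's theorem removes the nondeterminism. ∎

### 6.3 The Lower Bound

*Proof of Theorem 4.1(2).* Take a deterministic one-tape machine that uses space $O(|w|^d)$ on input $w$, and whose language is not decidable in space $o(|w|^d)$. Choose $m=O(|w|)$ so that $N=m^d$ exceeds its space usage. We build an instance of size $O(|w|)$. The idea is to repeat an encoded computation many times, and then $d$ times keep only every $m$-th cell.

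*Sampling.* Let $x_0,\dots,x_r$ witness the copy depth. We may assume that $x_0$ is the subject of $x_1$. Otherwise $x_1$ is binary and we start there. Give all other calls the pattern $\emptyset$, so that they return their subjects. Every variable then equals a source or some $x_j$. Set all constant replacements to $\langle @\rangle$.

Constrain each source to have the form
$$\langle\,@\ t_0\bullet^d\,;\,t_1\bullet^d\,;\cdots;\,t_{L-1}\bullet^d\,\rangle,$$
where the $t_i$ belong to a fixed alphabet $\Gamma$ described below. A *block* is a word $\langle v\rangle$ with $v$ well bracketed. A block is *good* if it begins with a word in $\langle^+@$. Its *head* is the block that opens just before its first $@$.

All variables will be good blocks. Each step at most doubles the largest nesting depth, which stays at most $2^{r+1}$. Let $\mathcal B$ be a fixed regular expression for the blocks of at most this depth. Choose the patterns as follows.

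- The pattern of $x_0$ matches any single letter other than a bracket. So $x_0=\langle z^K\rangle$, where $z$ is a source and $K$ is the number of non-bracket letters in a source.
- If $x_{j-1}$ is used as the replacement of $x_j$, the pattern is $@$. Then $x_j$ is good and has the same head as $x_{j-1}$.
- If $x_{j-1}$ is used as the subject of $x_j$, the pattern is $\Delta(\varepsilon+\Gamma\bullet^*\Delta)^{m-1}$. For $j=1$, $\Delta$ matches the two words "$;$" and "$\rangle\langle@$". For $j>1$, $\Delta=\bullet\mathcal B$.

Consider the third case. The word $x_0$ is a list of $KL$ cells $t_{i\bmod L}\bullet^d$ separated by words of $\Delta$. Each match covers $m$ separators and the $m-1$ cells between them, or fewer at the end of the list. So the head of $x_1$ retains the cells $0,m,2m,\dots$ and the last cell. They are separated by copies of the replacement, which is a block.

For $j>1$, every match is well bracketed and begins with $\bullet$. Hence no match contains a bracket of the head or of a block enclosing it, and the result is good. Inside the head, the call again retains every $m$-th cell and the last cell. Each retained cell loses at most one $\bullet$.

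Thus the top level of the head of $x_r$, without its last cell, lists the *trace*
$$t_0,\ t_{N\bmod L},\ t_{2N\bmod L},\ \dots$$
over all multiples of $N$ below $KL-1$. The nesting depth is bounded, so a fixed regular condition on the trace is a fixed regular constraint on $x_r$.

*Encoding the machine.* Write a computation as $\gamma_0\gamma_1\cdots=\#C_0\#C_1\cdots$, with rows $\#C_i$ of length $N'$, and put $\gamma_{-1}=\#$. There is a fixed function $\nu$ with $\gamma_{i+N'}=\nu(\gamma_{i-1},\gamma_i,\gamma_{i+1})$. Halting configurations repeat, and a head that leaves its row disappears.

A letter of $\Gamma$ is a triple of symbols with a tag. We require the following of each source, for some $N'$ with $2\le N'<L$.

- Consecutive triples overlap consistently, and the first begins with $\#$.
- The middle symbols of $t_0,\dots,t_{N'-1}$ spell $\#$ and the initial configuration on $w$, padded with blanks.
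- The tags identify $t_0$, $t_1$, $t_{N'}$, and the letters $t_i$ with $i<N'$.
- Some middle symbol carries the accepting state.

These are regular constraints of size $O(|w|)$. We require the following of the trace.

- Its second letter is $t_{N'}$, it contains $t_1$, and it contains $t_0$ twice.
- If $t'$ follows $t$ and $t'$ is not in the first row, then the middle symbol of $t'$ is $\nu(t)$.

If the machine accepts, take $N'=N$ and a large $L\equiv1\pmod N$, and give all sources the encoded computation. Then $K>L>N$, and all constraints hold.

Conversely, in a solution we have $N\equiv N'\pmod L$. Since $t_1$ is in the trace, $N$ is invertible modulo $L$. Since $t_0$ occurs twice, the trace runs through a full cycle. So every pair $(t_i,t_{i+N'})$ with $i+N'<L$ is checked, and $z$ encodes an accepting computation.

The reduction runs in linear space. An algorithm using space $o(n^d)$ would therefore contradict the choice of the machine. ∎

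**Remark 6.2.** Take the shape consisting of one binary call followed by a chain of $d$ calls with constant replacements. Here we can use $\mathcal B=\langle@\rangle$ and $m=2$. The construction is then polynomial in $|w|$ and $d$, and $N=2^d$. This gives EXPSPACE-hardness for read-once formulas without searches.

## 7 Decision Procedure: The Variable-Pattern Case

### 7.1 A Single Search

**Lemma 7.1.** *Let $p\ne\varepsilon$ and $k=g_0\diamond\cdots\diamond g_l$.*

1. *The word $k$ fails to fit $p$ if and only if $p$ occurs in $g_l$, or $p$ is a prefix of $v^\omega$ for some $v\in\Sigma^+$ such that $v\diamond$ is a factor of $k$.*
2. *If $k$ fits $p$, then $\rho(p)\diamond$ is not a factor of $k$. The converse holds when $|p|>2|k|$.*

*Proof.* An occurrence of $p$ in $g_ip$ other than the final one starts at a nonempty suffix $v$ of $g_i$. This means that $p$ is a prefix of $vp$, or equivalently of $v^\omega$. This proves (1) and the first half of (2).

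Suppose that $|p|>2|k|$ and $k$ does not fit $p$. Then $p$ is too long to occur in $g_l$, so there is a word $v$ as in (1). We have $|\rho(p)|\le|v|\le|k|$. By Fine–Wilf, $v$ is a power of $\rho(p)$. So $\rho(p)\diamond$ is a factor of $k$. ∎

For $K\subseteq\Sigma_\diamond^*$, let $\mathrm{Fit}(K)$ be the set of $p\in\Sigma^*$ fitted by some $k\in K$.

**Lemma 7.2.** *Let $K$ be the set of words on which a summary of width $b$ takes a given value. Then $\mathrm{Fit}(K)$ is recognised by a summary of width $O(b)$. The cost of this summary, and of testing whether a value is accepting, exceeds the original cost by a polynomial in $b$ and $n$.*

*Proof.* The language $K$ has a DFA with at most $N=2^b$ states. Assume that $K\ne\emptyset$, and let $k_0$ be its least word in length-lexicographic order. Then $|k_0|<N$.

Let $W$ consist of $\varepsilon$ and the factors of the words $v^\omega$, where $v\in\Sigma^+$ is a factor of $k_0$. The set $W$ is closed under factors, and its nonempty words have a period below $N$. By Lemma 7.1(1), $k_0$ fits every word outside $W$.

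Put $L=2N^2$. Write $w\equiv w'$ if one of the following holds:

- $w=w'$;
- neither word is in $W$;
- both are in $W$, have length at least $L$, and have the same prefix and the same suffix of length $L$.

*The relation $\equiv$ is a congruence.* Let $w\in W$ have a suffix $v$ of length $L$, and let $a$ be a letter. By symmetry it suffices to show that $va\in W$ implies $wa\in W$. Let $w$ be a factor of $u^\omega$, where $u$ is a factor of $k_0$, and let $va$ have a period $i<N$. By Fine–Wilf, $v$ has period $g=\gcd(i,|u|)$. Since $|v|\ge i,|u|$, both $w$ and $va$ have period $g$. Hence $wa$ has period $g$, and so it is a factor of $u^\omega$.

*It saturates $\mathrm{Fit}(K)$.* Only words $p\in W$ of length at least $L$ need attention. By Fine–Wilf, their root $u$ is determined by their prefix of length $L$. We claim that $p\in\mathrm{Fit}(K)$ exactly when some word of $K$ avoids the factor $u\diamond$. Necessity is Lemma 7.1(2). For sufficiency, take the product of the DFA with the string-matching automaton for $u\diamond$. It shows that a shortest such word has length below $N(|u|+1)\le N^2$. This word fits $p$ by Lemma 7.1(2).

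*Its classes have short names.* If $w\in W$ has length at least $L+N$, deleting one period leaves a word that is both a prefix and a suffix of $w$, and is equivalent to it. So each class inside $W$ has a member of length below $L+N$. Such a member is described by four numbers: the two endpoints of a factor $v$ of $k_0$, an offset in $v^\omega$, and a length. Name the class by its least description. This takes $O(b)$ bits. Use special names for $\{\varepsilon\}$ and for the complement of $W$.

*Space.* Any letter of $k_0$ can be recomputed by reachability tests with a length counter in the implicitly given DFA. These need polynomial space by Savitch's theorem. So we can access the letters of any described word, and test membership in $W$ and equivalence by enumeration. To multiply two classes, concatenate their representatives and search for the name of the result. Images of letters are found in the same way.

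The complement of $W$ is accepting. For any other class with representative $p$, test whether $K$ meets $\{k:k\text{ fits }p\}$. For $p\neq\varepsilon$, a DFA for the latter set stores the length of the longest suffix of the current $g_i$ that is a prefix of $p$. This is one more reachability test on states of $O(b)$ bits. The case $p=\varepsilon$ is immediate. ∎

### 7.2 Direct Formulas

*Proof of Theorem 4.5(1).* Hardness follows from Remark 6.2.

Let $y$ be the subject of a search. The other variables that flow into $y$ form a tree of concatenations and regular-expression calls with constant replacements. They are used nowhere else. The values that this tree allows for $y$ therefore form a regular language. Build an NFA for it from the leaves upwards, using products with scanners and with the regular constraints. It has $2^{O(n^2)}$ states. Delete the tree and attach the summary of this NFA to $y$, requiring an accepting value. If $y$ is a source, this step is unnecessary.

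No inverse rules remain, and all skeletons are free. Add the edges $p_i\to k_i$ to $H$. The graph stays acyclic: if $k_i$ was an ancestor of $p_j$, then $j<i$, so the indices would strictly decrease around a new cycle.

Attach summaries for the regular constraints as in Section 6.2. Then visit the variables in reverse topological order.

- Treat concatenations and regular-expression calls as in Section 6.2.
- For a variable generated as $k[z]$, where $z$ is a pattern or a replacement, consider each attached summary $h$. Attach $h$ to $z$, and let $t$ be its value there. Attach $h_t$ to $k$, with the value that $h$ has at $k[z]$.
- At a skeleton $k_i$, let $K$ be the set of words that have all the values attached to $k_i$. Attach to $p_i$ the summary for $\mathrm{Fit}(K)$ from Lemma 7.2, and require an accepting value.
- At a free source, check that some word has all the attached values.

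The added edges ensure that $p_i$ is visited after $k_i$. By (1), a solution supplies successful guesses. Conversely, successful guesses allow us to choose the variables in topological order with their attached values. At $k_i$ we choose a word of $K$ that fits the value already chosen for $p_i$. By (1), this gives a solution.

Each of the $O(n)$ steps multiplies the total width by a polynomial in $n$. It adds a polynomial in $n$ and the total width to the cost. The initial width is $2^{O(n^2)}$, so exponential space suffices. If the subjects of searches are sources, the initial width is polynomial. A bounded number of assignments then keeps it polynomial. ∎

### 7.3 The General Case

A *weak solution* satisfies the generation rules and the regular constraints, but need not satisfy the conditions "$k_i$ fits $p_i$". We include $x\in\Sigma^*$ among the regular constraints for each variable other than a skeleton. By (1), the formula is satisfiable exactly when some weak solution also satisfies all the fitting conditions.

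**Lemma 7.3.** *There is a monotone function $F$, bounded by a tower of $O(n)$ exponentials in its argument, with the following property. Suppose that $H$ is acyclic and that the regular constraints are given by NFAs of total size at most $B\ge n$. Let $\sigma$ be a weak solution and $V$ a set of variables. Then there is a weak solution in which every variable of $V$ has length at most $F(B)$, and which agrees with $\sigma$ on every variable that shares no ancestor with a member of $V$.*

*Proof.* Consider one rule and a morphism $h$ into a finite monoid. There is a morphism $h'$, refining $h$ and of elementary size, with the following property. If the inputs of the rule are replaced by $h'$-equivalent words, then the outputs can be replaced by $h$-equivalent words.

- For concatenation, take $h'=h$.
- For $k[z]$, take the product of $h$ and all the $h_t$.
- For a regular-expression call, take the product of $h$ and the summaries that Lemma 6.1 gives for all the $h_t$. Let these summaries send $\diamond$ to the identity.
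- An inverse rule is given by a nondeterministic finite transducer. For each tuple of $h$-values, the inputs having outputs with these values form a regular language. Let $h'$ also recognise all these languages.

The new outputs can be chosen of length elementary in $n$, the monoid size and the input lengths. For an inverse rule, take a shortest accepting run of the product of the transducer with the monoid.

List the rules in topological order as $1,\dots,l$. Let $h^{(l)}$ recognise all regular constraints, and obtain $h^{(i-1)}$ from $h^{(i)}$ by applying the above to rule $i$. Replace every free ancestor of $V$ by a shortest $h^{(0)}$-equivalent word. Then rerun, in order, the rules that descend from these variables, choosing short outputs. By induction, the outputs of rule $i$ keep their $h^{(i)}$-values. So all regular constraints are preserved. All ancestors of $V$ become short, and variables sharing no ancestor with $V$ are untouched. ∎

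Taking $V$ to be the set of all variables shows that the existence of a weak solution is decidable, in time a tower of $O(n)$ exponentials in $B$.

*Proof of Theorem 4.5(2).* For a threshold $B$ and a word $p$, define
$$K_B(p)=\begin{cases}\{k: k\text{ fits }p\}&\text{if }|p|\le B,\\ \{k:\rho(p)\diamond\text{ is not a factor of }k\}&\text{if }|\rho(p)|\le B<|p|,\\ \Sigma_\diamond^*&\text{otherwise.}\end{cases}$$
By Lemma 7.1, these sets decrease as $B$ grows, and they contain every $k$ that fits $p$.

The condition $k\in K_B(p)$ is a finite disjunction of regular constraints on $k$ and $p$, of size elementary in $B+n$. Indeed, there is one case for each word of length at most $B$, one for each root of length at most $B$, and one remaining case. So we can decide whether there is a weak solution with $k_i\in K_B(p_i)$ for all $i$. We show that for a suitable $B$ this is equivalent to satisfiability. One direction is clear.

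*Shortening the skeletons.* We define a function $G$ with the following property. Suppose that a weak solution $\sigma$ satisfies $k_i\in K_B(p_i)$ for all $i$. Suppose also that none of the numbers $|\sigma(p_i)|$ and $|\rho(\sigma(p_i))|$ lies in the interval $(B,G(B)]$. Then the formula is satisfiable.

Add the regular constraints $k_i\in K_B(\sigma(p_i))$ for all $i$. For $i=1,\dots,r$, do the following.

1. Apply Lemma 7.3 with $V=\{k_i\}$. By admissibility, $p_i,\dots,p_r$ keep their values from $\sigma$. Let $\kappa$ be the new value of $k_i$.
2. Add the regular constraints $k_i\in\{\kappa\}$ and $p_i\in\mathrm{Fit}(\{\kappa\})$.

The sizes of the constraints, and hence the lengths of the words $\kappa$, have bounds that depend only on $B$ and $n$. Let $G(B)\ge B$ exceed twice all these lengths. It can be taken to be a tower of $O(n^2)$ exponentials in $B+n$.

We must check that the current weak solution survives step 2, that is, that $\kappa$ fits $p=\sigma(p_i)$. If $|p|\le B$, this holds because $\kappa\in K_B(p)$. Otherwise $|p|>G(B)>2|\kappa|$. The word $\rho(p)\diamond$ is not a factor of $\kappa$, either because $|\rho(p)|\le B$ and $\kappa\in K_B(p)$, or because $|\rho(p)|>G(B)$. So Lemma 7.1(2) applies. After $r$ rounds, every skeleton fits its pattern.

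*Choosing the threshold.* Put $B_0=n$ and $B_{j+1}=G(B_j)$. Take a weak solution for the threshold $B_{2r+1}$. Its patterns give at most $2r$ lengths and root lengths. So one of the $2r+1$ intervals $(B_j,B_{j+1}]$ contains none of them. The same weak solution works for the smaller threshold $B_j$, and the formula is satisfiable. The running time is a tower of $O(n^3)$ exponentials.

*Lower bound.* By [2, Section 4], satisfiability is non-elementary for straight-line programs with nondeterministic one-way transducers and replaceAll with variable replacements. By Nivat's theorem [9], an assignment $y\in T(x)$ means that $x=f(w)$ and $y=g(w)$ for some $w$ in a regular language, where $f,g$ are morphisms.

Morphisms are filters: rename the letters to fresh ones, and then replace these one by one. Take a fresh source $w$ and fresh letters $\#,\natural$. Define $y=g(w)$, and require
$$\mathsf{replaceAll}(\#f(w),\ \#x,\ \natural)\in\{\natural\},$$
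which says that $f(w)=x$. The resulting formula is linear. Each skeleton is free, and is an ancestor only of patterns of later searches. So reverse program order makes the formula admissible. Converting automata into expressions costs one exponential, which does not affect the conclusion. ∎

## 8 Undecidable Extensions

*Proof of Theorem 4.6.* We reduce from Post's Correspondence Problem, as [1] does for one particular family of formulas. Given nonerasing morphisms $\alpha,\beta:I^*\to\Gamma^*$, the problem asks whether $\alpha(w)=\beta(w)$ for some $w\in I^+$.

*Routing messages.* A *message* is a word $[w]$, with $w$ free of brackets, written in a private copy of the alphabet called its *colour*. We prescribe routes for finitely many messages. In every solution, each variable will hold exactly the concatenation of the messages routed through it.

Each source is constrained to hold the messages that start there. The filter on an occurrence erases all colours not routed through it. It may also recolour the other messages or apply morphisms to them.

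A concatenation passes on what it receives. A call can do the same. Append a fresh letter $\triangle$ to its subject and use $\triangle$ as its pattern. A variable pattern is made constant by the filter $\mathsf{replaceAll}(\cdot,\Sigma^*,\triangle)$. Set constant replacements to $\varepsilon$. The call then returns its subject followed by its replacement. Every variable can be supplied with messages from a source along subjects and left operands, and we always use such routes for this purpose.

Some searches are instead made into *tests*. The subject filter paints certain designated messages black. The pattern filter passes one message, also painted black. A regular constraint forbids black letters in the result. Because of the brackets, this says exactly that every designated message equals the pattern message. The result holds the other messages of the subject, and one copy of the filtered replacement for each designated message.

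*Case 1: a replacement is exposed.* Let $x=\mathsf{replaceAll}(y,\cdot,z)$ be searched. Supply $z$ with a message $[u]$, constrained to the regular set of words
$$u=\ ;\alpha(i_1);\beta(i_1);\cdots;\alpha(i_l);\beta(i_l);\qquad(w=i_1\cdots i_l\in I^+).$$
Erase its brackets at the replacement occurrence. Instead of $\triangle$, append $[\triangle][;c\,\triangle]$ to the subject, in the colour of $u$, where $c\in\Gamma$. Then $x$ holds $[u][;c\,u]$.

In the next filter, delete the matches of $;\Gamma^+;$ in this colour, and then the remaining semicolons. Matches do not overlap, so every second word survives. This leaves $[\beta(w)][\alpha(w)]$. Route both messages to the subject of a search, and test them against an arbitrary pattern message over $\Gamma$.

*Case 2: no replacement is exposed, but some $v$ has two exposed occurrences.* From each of them, follow exposed occurrences until the subject of a search is first reached. Supply $v$ with messages $[w]$ and $[t]$, where $w\in I^+$ and $t\in\Gamma^+$.

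Send $[\alpha(w)][t]$ along the first route and $[\beta(w)][t]$ along the second, in new colours. At the end of each route, test its two messages against an arbitrary pattern message. If the routes end at the same search, one test handles all four messages. No route uses a replacement. The tests express $\alpha(w)=t=\beta(w)$.

*Case 3: the shape is linear and $H$ has a cycle.* Split a simple cycle at its pattern edges. By the description of paths in Section 4.2, we obtain distinct searches $m_i$ and variables $v_i$, for $i\in\mathbb Z/l\mathbb Z$. Each $v_i$ has one route to the subject of $m_i$ and another to the pattern of $m_{i+1}$. The first uses exposed occurrences and the second does not, so they start at different occurrences of $v_i$.

Supply $v_0$ with $[w_0]$, where $w_0\in I^+$, and every other $v_i$ with $[w_i]$, where $w_i\in\Gamma^+$. Send each message along both routes, in new colours. At $v_0$, apply $\beta$ on the first route and $\alpha$ on the second. Make each $m_i$ a test of the two messages that end there. Each test has one designated message, so messages passing through its replacement are forwarded exactly once. The tests express
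$$\alpha(w_0)=w_1=\dots=w_{l-1}=\beta(w_0).$$

In each case, the instance is satisfiable exactly when the correspondence problem has a solution. ∎

*Proof of Corollary 4.7.* Filters only lengthen paths and attach constants. They therefore preserve linearity, acyclicity of $H$, flatness and the read-once property. By Theorems 4.5 and 4.6, it remains to show that a flat or read-once formula is admissible when it is linear and $H$ is acyclic.

In a flat formula all skeletons are free. A path from $k_i$ to $p_j$ cannot pass through the result of search $i$, since that result would then flow into a pattern. So it passes through the subject, and $p_i$ is a proper ancestor of $p_j$. Reverse topological order of the patterns is therefore a suitable numbering.

A read-once formula is a forest of terms. Number its searches in preorder, visiting patterns before subjects. The ancestors of $p_j$ lie within the subterm $p_j$. An ancestor of $k_i$ either lies on the path from search $i$ towards the root, or lies within the pattern of a search whose subject contains search $i$. So a common ancestor of $k_i$ and $p_j$ forces one of three situations:

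- search $i$ lies in the pattern of search $j$;
- search $i$ lies in the subject of search $j$;
- searches $j$ and $i$ lie in the pattern and the subject, respectively, of a third search.

In each of them $j<i$. ∎

For arbitrary formulas, the ordering condition in Definition 4.4 cannot be weakened to acyclicity.

**Proposition 8.1.** *Satisfiability is undecidable for linear formulas with two searches and an acyclic generation graph.*

*Proof.* Given an integer polynomial $P$, write $P^2=g-f$, where $f,g$ have nonnegative coefficients. As in [1], concatenation and $\mathsf{replaceAll}(\cdot,a,\cdot)$ add and multiply the lengths of words in $a^*$. Use them to compute $p=a^{f+2}$ and $q=a^{g+1}$ from common sources. With a fresh source $y$, add
$$y\in a^*\ \wedge\ x=\mathsf{replaceAll}(y,p,b)\ \wedge\ x\in a^*\ \wedge\ x'=\mathsf{replaceAll}(x,q,b)\ \wedge\ x'\in b.$$
This says that $y=x=q$ and $|q|<|p|$, that is, $P^2<1$. Only $x$ and $y$ are searched, and $H$ is acyclic. The formula is satisfiable exactly when $P$ has a zero in the natural numbers, which is undecidable [12]. ∎

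## 9 Related Work

**Theoretical Results.** The straight-line restriction is due to Lin and Barceló [3]. Variable replacements, and the idea of guessing their effect on an automaton, come from [1]. That paper obtains PSPACE for constant-string patterns of bounded $\mathsf l$-length, and for regular-expression patterns of $\mathsf l$-length at most one. Theorem 4.1 contains both results. Its third PSPACE fragment, with single-letter patterns and bounded diamond index, is incomparable with ours.

The general method of backward propagation, and the EXPSPACE and non-elementary lower bounds for this family of logics, are in [2]. We claim no novelty for EXPSPACE-hardness as such. Capture groups are treated in [4]. Our scanner plays the role of the parsing automaton of [1], and its right-to-left sets follow the classical idea of a bimachine [9]. The new point in Lemma 6.1 is the short description of its behaviour.

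Orienting equations so that regular information can flow through them underlies the chain-free fragment [5] and the orderable fragment [6]. Our generation graph adapts this idea. Those fragments require functions that preserve regularity under images or preimages. A search has neither property, and its fitting condition needs separate treatment. Fitting is related to negated containment, which Havlena et al. [7] proved decidable for concatenations of variables, also by periodicity arguments. In our setting the number of pattern occurrences is unbounded, and patterns may themselves be computed by replaceAll.

**Practical Solvers.** OSTRICH implements the propagation methods of [2, 4, 6]. TranSMT [8] combines sound inferences about replacement chains, without a completeness guarantee.

## 10 Conclusion

For regular-expression patterns, copy depth determines the space complexity of every concatenation-free shape, up to a constant factor in the exponent. The EXPSPACE bound extends to direct formulas with variable patterns, and decidability extends to all admissible formulas.

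Two questions remain open. We have not classified the linear shapes that have an acyclic generation graph but are not admissible. Proposition 8.1 shows that the corresponding class of formulas is undecidable as a whole. We also do not know whether linear read-once formulas with nested searches can be decided in elementary time.
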